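# An elementary construction of a full III₁ factor with Out(M) = ℝ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborty constructed a full III₁ factor whose modular homomorphism $\mathbb R\to\operatorname{Out}(M)$ is an isomorphism of Polish groups. We give a short proof of this theorem with a new explicit example, a crossed product of an infinite tensor product of $2\times2$ matrix algebras. The only rigidity result used is property (T) of $\mathbb Z^3\rtimes \mathrm{SL}_3(\mathbb Z)$.

## 1. Introduction

For a factor $M$, let $\delta_M:\mathbb R\to\operatorname{Out}(M)$ be Connes' modular homomorphism. It is injective if $M$ is of type III₁. The factor is *full* if $\operatorname{Inn}(M)$ is closed in $\operatorname{Aut}(M)$.

**Theorem.** *There is an explicit full factor $M$ of type III₁ with separable predual such that $\delta_M:\mathbb R\to\operatorname{Out}(M)$ is an isomorphism and a homeomorphism.*

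### Previous results

II₁ factors without outer automorphisms were found by Ioana, Peterson and Popa [IPP], and explicit ones by Popa and Vaes [PV08].

The theorem above is due to Chakraborty [Ch]. His proof uses Vaes' uniqueness theorem for Cartan subalgebras [Va14], the Popa–Vaes cocycle superrigidity theorem for infinite measure preserving actions [PV11], and Furman's rigidity theorem for linear actions. It also needs a detailed analysis of words in an amalgamated free product.

Novac and Vaes [NV] recently proved a more general result. Every second countable locally compact group with a central copy of $\mathbb R$ arises as $(\operatorname{Out}(M),\delta_M)$ for a full III₁ factor $M$. They work in the continuous core, using intertwining by bimodules and a new cocycle superrigidity theorem for malleable actions.

### What is new

The example and the proof are new. We use no uniqueness theorem for Cartan subalgebras, no superrigidity or intertwining theorem, no malleable deformation and no continuous core. Our factor is a crossed product $M=B\rtimes G$, where $B=(P,\omega)^{\otimes I}$ is hyperfinite. The proof has three steps.

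1. Every automorphism of $M$ preserves $B$, up to an inner automorphism (§3). Because $G$ has infinitely many free factors, this reduces to a convexity argument and one operator inequality.
2. Up to an inner automorphism, it then acts on $B$ as $\theta_0^{\otimes I}$ (§§4–5). The relevant cocycle can be untwisted by averaging, because $G$ acts non-discretely.
3. One free factor of $G$ moves the product state slightly. This forces $\theta_0$ to be given by numbers $z_n\in\mathbb T$ with $z_{n+1}^2=z_n$ and $z_n\to1$. These are exactly the sequences $z_n=e^{it2^{-n}}$, $t\in\mathbb R$ (Lemma 4).

Several ideas are borrowed. Section 3 is a direct version of Popa's intertwining technique [Po06], in the type III form of [HI], and of the control of normalizers and regular subfactors in [IPP]. Section 4 combines Popa's spectral gap argument for commuting groups [Po08] with Ioana's idea of untwisting on an open subgroup [Io]. Reducing $\operatorname{Out}(M)$ to symmetries of a Bernoulli base is the strategy of [PV08, De, NV]. The closing topological argument is the one in [Ch].

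### Background

Besides the basics of standard forms and discrete crossed products [Ta], we use the following classical facts.

* **(F1)** Infinite tensor products of matrix algebras, and their commutants, are injective factors. They are of type III if a non-tracial state on $M_2(\mathbb C)$ is repeated infinitely often. All nonzero projections in a type III factor with separable predual are equivalent [Ta].
* **(F2)** If $M$ is semifinite or of type III$_\lambda$ with $0<\lambda<1$, then $\delta_M$ is not injective [Co73]. A III₀ factor with separable predual is not full [Co74].
* **(F3)** The group $\Lambda=\mathbb Z^3\rtimes\mathrm{SL}_3(\mathbb Z)$ is perfect, nonamenable and has property (T) [BHV]. Thus normalized positive definite functions tending pointwise to $1$ do so uniformly. Also, there are a finite set $S_0\subset\Lambda$ and $C>0$ such that every vector $\zeta$ in a unitary representation is within $C\max_{s\in S_0}\|s\zeta-\zeta\|$ of an invariant vector.
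* **(F4)** For an infinite set $X$, the group $\operatorname{Alt}(X)$ of even finitary permutations is simple, and its automorphisms are the conjugations by $\operatorname{Sym}(X)$ [DM]. Each of its elements is a commutator [Or].
* **(F5)** A subgroup of a free product which is a nontrivial direct product is conjugate into a free factor (a consequence of Kurosh's theorem). A free factor $L$ is malnormal: $L\cap gLg^{-1}=1$ for $g\notin L$.

## 2. The construction

### The group

Let $X=\mathbb Z^3$ and $A=\operatorname{Alt}(X)$, and let $\Lambda$ act affinely on $X$. Put $H=A\rtimes\Lambda\subset\operatorname{Sym}(X)$. Let $\tilde H$ be the countable group of permutations of $X$ that agree outside a finite set with a map $x\mapsto ax+b$, where $a\in\mathrm{GL}_3(\mathbb Z)$ and $b\in\mathbb Z^3$. The groups
$$G_0=H\times H\ \subset\ \tilde G_0=(\tilde H\times\tilde H)\rtimes\mathbb Z/2$$
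act on the set of *sites* $I=X\times X$, with $\mathbb Z/2$ exchanging the coordinates. Every nontrivial element of $\tilde G_0$ moves infinitely many sites.

Let $K_1,K_2,\dots$ be copies of $\operatorname{Alt}(5)$, and put
$$G=G_0*K_1*K_2*\cdots\ \subset\ \tilde G=\tilde G_0*K_1*K_2*\cdots .$$
The group $G$ is perfect and has no nontrivial finite normal subgroup.

**Lemma 1.** *Let $\kappa\in\operatorname{Aut}(G)$. After composing $\kappa$ with an inner automorphism, $\kappa(G_0)=G_0$ and $\kappa|_{G_0}$ is conjugation by some $\pi\in\tilde G_0$.*

*Proof.* By (F5), $\kappa(G_0)$ and $\kappa^{-1}(G_0)$ lie in conjugates of $G_0$. So we may assume that $G_0\subset\kappa^{-1}(G_0)\subset gG_0g^{-1}$ for some $g$. Malnormality gives $\kappa(G_0)=G_0$.

The group $A\times A$ has trivial centralizer in $\operatorname{Sym}(X)^2$. Hence $A\times1$ and $1\times A$ are the only minimal normal subgroups of $G_0$. Using the exchange of coordinates, we may assume that $\kappa|_{G_0}$ preserves both. By (F4), it agrees on $A\times A$ with conjugation by some $(\pi_1,\pi_2)\in\operatorname{Sym}(X)^2$. Since the centralizer is trivial, it does so on all of $G_0$.

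Each $\pi_j$ induces an automorphism of $H/A=\Lambda$. This automorphism preserves $\mathbb Z^3$, the largest abelian normal subgroup, and acts on it by some $a\in\mathrm{GL}_3(\mathbb Z)$. So for each basis vector $b$ we have $\pi_j(x+b)=\pi_j(x)+ab$ for all but finitely many $x$. The complement of a cube in the grid $\mathbb Z^3$ is connected, so $\pi_j(x)-ax$ is constant outside a large cube. Thus $\pi_j\in\tilde H$. ∎

**Lemma 2.** *The action of $\tilde G_0$ on $I$ extends to an action of $\tilde G$ in which every nontrivial element moves infinitely many sites and every $K_n$-orbit has one or five points.*

*Proof.* List the nonempty reduced words of $\tilde G$, each infinitely often. We treat them in turn, using finitely many new sites for each.

For the word $a_r\cdots a_1$, choose distinct unused sites $j_0,\dots,j_r$ such that $j_l=a_lj_{l-1}$ whenever $a_l\in\tilde G_0$. This is possible because such letters are never adjacent and each moves infinitely many sites.

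For each letter $a_l\in K_n$, add three unused sites to $\{j_{l-1},j_l\}$. Let $K_n$ act naturally on this five-point set, labelled so that $a_lj_{l-1}=j_l$. The sets assigned to a given $K_n$ are disjoint. Let $K_n$ fix all sites that are never assigned to it. Then the word sends $j_0$ to $j_r\ne j_0$. ∎

We fix this action. Any choices will do; to remove them, fix enumerations and always take the first admissible option.

### The base algebra

Let $\omega_n$ be the state on $M_2(\mathbb C)$ whose density is proportional to $\operatorname{diag}(1,e^{2^{-n}})$ in the basis $|0\rangle,|1\rangle$. Put
$$(P,\omega)=\bigotimes_{n,k\ge1}(M_2(\mathbb C),\omega_n),\qquad (B,\varphi)=\bigotimes_{i\in I}(P,\omega).$$
For nonempty $Y\subset I$, the subalgebra $B_Y=P^{\otimes Y}$ is an injective type III factor. Write $B_i=B_{\{i\}}$, and let $\xi$ be the cyclic vector of $\varphi$.

Let $f_{n,k}\in P$ be the matrix $|1\rangle\langle0|$ in leg $(n,k)$. Then $\sigma^\omega_t(f_{n,k})=e^{it2^{-n}}f_{n,k}$. Consider three kinds of self-adjoint unitaries in $P$:

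* the *swaps*, which exchange the legs $(n,k)$ and $(n,k+1)$;
* the *collisions*, which exchange $|100\rangle$ and $|011\rangle$ in the legs $(n,1),(n+1,1),(n+1,2)$ and fix the other six basis vectors;
* the *flips* $x_n=f_{n,1}+f_{n,1}^*$.

Swaps and collisions lie in the centralizer of $\omega$, and $\omega$ is strictly positive on each of them. Let $(y_m)_{m\ge1}$ list every swap and every collision infinitely often, and every flip exactly once.

### The action

Enumerate the five-point orbits of $K_1$, and pick a site $i_m$ in the $m$-th one. There is an automorphism $\beta$ of $B$ that acts as $\operatorname{Ad}y_m$ at the site $i_m$ and trivially at all other sites.

Indeed, let $V_m$ be the standard implementation of $\operatorname{Ad}y_m$, placed at site $i_m$. For swaps and collisions, $V_m\xi=\xi$. For $y_m=x_n$, a $2\times2$ computation gives $\|V_m\xi-\xi\|\le2^{-n}$. These norms are summable, so $V_1\cdots V_m$ converges strongly to a self-adjoint unitary, which implements $\beta$.

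Let $\tau_g$ be the automorphism of $B$ that permutes the sites by $g$. Define an action $\alpha$ of $\tilde G$ on $B$ by
$$\alpha_g=\beta\tau_g\beta^{-1}\quad(g\in K_1),\qquad \alpha_g=\tau_g\quad(g\in\tilde G_0\text{ or }g\in K_n,\ n\ge2).$$
Then $\alpha_g(B_i)=B_{gi}$ for all $g\in\tilde G$. Our factor is
$$M=B\rtimes_\alpha G .$$

### Two lemmas on tensor products

**Lemma 3.**

(a) *In an infinite tensor product with a faithful product state, let a group permute identical legs, fixing those in a set $Y$ and having infinite orbits elsewhere. Then the invariant elements, and the invariant $L^2$-vectors, are those of the tensor product over $Y$. If $Y=\emptyset$, the product state is the only invariant normal state.*

(b) *If $W\in\mathcal U(B)$ and $g\in\tilde G$ satisfy $WB_iW^*=B_{gi}$ for all $i$, then $g=1$.*

(c) *If $W\in\mathcal U(B)$ and $\operatorname{Ad}W$ restricts on each $B_{i_m}$ to $\operatorname{Ad}d_m$ with $d_m\in\mathcal U(B_{i_m})$, then $|\varphi(d_m)|\to1$.*

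*Proof.* (a) The $L^2$-space is an orthogonal sum indexed by the finite sets $E$ of legs outside $Y$. In the summand $E$, the legs in $E$ are orthogonal to their cyclic vectors, and the other legs outside $Y$ equal their cyclic vectors. The group permutes the summands, and every $E\ne\emptyset$ has an infinite orbit. So invariant vectors lie in the summand $E=\emptyset$. For the last claim, apply this to the vector of the state in the natural cone.

For (b) and (c), let $W_i$ be the $\varphi$-preserving conditional expectation of $W$ onto $B_{I\setminus\{i\}}$. Then $\|(W-W_i)\xi\|\to0$ as $i\to\infty$ in $I$.

(b) Take a unitary $a$ in the centralizer of $\omega$ with $|\omega(a)|<1$, for instance a swap. Let $a_i$ be its copy at site $i$. Since $a_i$ commutes with $W_i$, we have $\|(a_iW-Wa_i)\xi\|\le2\|(W-W_i)\xi\|$. Hence $\varphi(a_i^*W^*a_iW)\to1$. If $gi\ne i$, then $a_i^*$ and $W^*a_iW$ lie at different sites, so this number has modulus at most $|\omega(a)|$. Thus $g$ moves only finitely many sites, and $g=1$.

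(c) We have $d_m^*W\in B_{i_m}'\cap B=B_{I\setminus\{i_m\}}$. So $W_{i_m}=\varphi(d_m)d_m^*W$, and $|\varphi(d_m)|=\|W_{i_m}\xi\|\to1$. ∎

By (b), the action $\alpha$ is outer. So $B'\cap M=\mathbb C$, and $M$ is a factor with separable predual. Extend $\varphi$ to $M$ through the canonical expectation onto $B$. The canonical unitaries $u_g$ with $g\in G_0$ lie in the centralizer of $\varphi$. We will also use
$$w\in\mathcal U(M),\quad w^*Bw\subset B\quad\Longrightarrow\quad w\in\mathcal U(B)u_g\ \text{ for some }g\in G.\tag{1}$$
Indeed, each Fourier component $c\in Bu_g$ of $w$ satisfies $bc=c(w^*bw)$ for all $b\in B$, so $cw^*\in B'\cap M=\mathbb C$.

**Lemma 4.** *If $\theta_0\in\operatorname{Aut}(P)$ preserves $\omega$ and $|\omega(\theta_0(y_m)y_m)|\to1$, then $\theta_0=\sigma_t^\omega$ for some $t\in\mathbb R$.*

*Proof.* A swap or collision $y$ occurs infinitely often, so $|\omega(\theta_0(y)y)|=1$. Hence $\theta_0(y)\in\mathbb Ty$, and $\omega(y)>0$ gives $\theta_0(y)=y$.

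Thus $\theta_0$ commutes with the group of leg permutations generated by the swaps. By Lemma 3(a), each leg is the fixed point algebra of its stabilizer, so $\theta_0$ preserves it. As $\theta_0$ also preserves $\omega_n$, we get $\theta_0(f_{n,k})=z_nf_{n,k}$, with $z_n\in\mathbb T$ independent of $k$.

Invariance of the collisions gives $z_n=z_{n+1}^2$. For the flips we have $\theta_0(x_n)x_n=\operatorname{diag}(\bar z_n,z_n)$. Since $\omega_n$ tends to the trace, $|\operatorname{Re}z_n|\to1$, and so $z_n=z_{n+1}^2\to1$.

Write $z_n=e^{it_n}$ with $t_n\to0$. Then $t_n=2t_{n+1}$ for large $n$. So there is $t\in\mathbb R$ with $z_n=e^{it2^{-n}}$ for large $n$, and by squaring for all $n$. ∎

## 3. Automorphisms preserve B

**Proposition 5.** *For every $\theta\in\operatorname{Aut}(M)$ there is $u\in\mathcal U(M)$ with $u^*\theta(B)u=B$.*

*Proof.* Put $D=\theta(B)$, $v_g=\theta(u_g)$ and $\psi=\varphi\circ\theta^{-1}$. For $g\in G_0$, the unitary $v_g$ lies in the centralizer of $\psi$.

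Let $\mathcal H=L^2(M,\varphi)=\bigoplus_g\overline{Bu_g\xi}$, and let $U$ be a unitary on $\mathcal H$ implementing $\theta$. The modular conjugation $J$ exchanges the summands $g$ and $g^{-1}$. The basic construction $\mathcal N=(JBJ)'$ is an injective type III factor, on which $G$ acts by $\rho_h=\operatorname{Ad}(Ju_hJ)$. We have
$$\mathcal N^\rho=M,\qquad M'\cap\mathcal N=J(B'\cap M)J=\mathbb C .$$

For $Y\subset G$, let $e_Y\in\mathcal N$ be the projection onto the summands indexed by $Y$, and let $e=e_{\{1\}}$. Then
$$u_ge_Yu_g^*=e_{gY},\qquad\rho_h(e_Y)=e_{Yh^{-1}},\qquad M\cap\{e\}'=B.$$
For a subgroup $L\le G$ and $x\in M$, we have $e_Lxe_L=E_L(x)e_L$, where $E_L$ is the canonical expectation onto $B\rtimes L$.

For positive $\rho(L)$-invariant elements $a\in\mathcal N$, put
$$T_L(a)=\sum_{hL\in G/L}\rho_h(a),$$
and let $\mathcal P_L$ be the set of such $a$ with $T_L(a)\le1$. A bounded sum $T_L(a)$ lies in $\mathcal N^\rho=M$, and $T_L(vav^*)=vT_L(a)v^*$ for $v\in\mathcal U(M)$. The set $\mathcal P_L$ is convex, weakly compact and invariant under $\operatorname{Ad}\mathcal U(M)$. It consists of contractions and contains $e_L$. For $L=\{1\}$ we write $T$ and $\mathcal P$.

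Call a subgroup of $\mathcal U(M)$ *large* if it commutes with no nonzero element of $\mathcal P$. Steps 1–4 show that $\mathcal U(D)$ is not large. Step 5 turns this into a unitary conjugacy.

**Step 1. If $\Sigma\le G_0$ is nonamenable, then $v_\Sigma=\{v_s:s\in\Sigma\}$ is large.**

Suppose that $0\ne a\in\mathcal P$ commutes with $v_\Sigma$. By injectivity, there is a conditional expectation $\Phi:\mathbb B(\mathcal H)\to\mathcal N$. The formula
$$m(Y)=\psi\big(T(a^{1/2}\Phi(Ue_YU^*)a^{1/2})\big)$$
defines a finitely additive measure on $G$, with $0<m(G)=\psi(T(a))\le1$. For $s\in\Sigma$ we have $Ue_{sY}U^*=v_sUe_YU^*v_s^*$, so $m(sY)=m(Y)$. Since $\Sigma$ acts freely on $G$, it is amenable, a contradiction.

**Step 2. For some $L=G_0*K_1*\dots*K_n$, a nonzero element of $\mathcal P_L$ commutes with $v_{\Lambda\times1}$.**

The vector $\eta=U\xi$ implements $\psi$. For $a\in\mathcal P_L$, put $\hat a=(\rho_h(a)\eta)_{hL}\in\ell^2(G/L,\mathcal H)$. Then $\|\hat a\|\le1$ and
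$$\langle\hat a,\hat b\rangle=\psi\Big(\sum_{hL}\rho_h(ba)\Big),$$
where the sum converges weakly to an element of $M$ by Cauchy–Schwarz.

The map $a\mapsto\hat a$ is affine and weakly continuous, so its image is convex and weakly compact. It is injective because $\|\hat a-\hat b\|^2=\psi(T_L((a-b)^2))$. The maps $\operatorname{Ad}v_s$, $s\in\Lambda\times1$, preserve the inner products. They therefore define a unitary representation on the closed span of the image. Its coefficient at the unit vector $\hat e_L$ is
$$s\longmapsto\psi\Big(\sum_{hL}\rho_h(e_Lv_se_L)v_s^*\Big)=\psi(E_L(v_s)v_s^*).$$

As $n\to\infty$, we have $E_L(v_s)\to v_s$ strongly, so these functions tend pointwise to $1$. By (F3), for some $n$ the real part is at least $1/2$ for all $s$. The vector of minimal norm in the closed convex hull of the orbit of $\hat e_L$ is then nonzero and invariant. It equals $\hat a$ for the required $a$.

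Fix this $L$. It is a proper malnormal subgroup of $G$.

**Step 3. If $S$ is large, then $\mathcal P_L\cap S'$ has a largest element $p(S)$.**

Let $a,b\in\mathcal P_L\cap S'$ and $g\notin L$. Put $c=a\rho_g(b)a\in S'$. By malnormality, the cosets $lgL$ with $l\in L$ are distinct. Hence
$$\sum_{l\in L}\rho_l(c)=a\Big(\sum_{l\in L}\rho_{lg}(b)\Big)a\le a^2\le a .$$
Thus $T(c)\le T_L(a)\le1$. As $S$ is large, $c=0$, so $a$ and $\rho_g(b)$ have orthogonal supports.

Let $p(S)$ be the supremum of the support projections of all elements of $\mathcal P_L\cap S'$. It is $\rho(L)$-invariant, commutes with $S$, and is orthogonal to $\rho_g(p(S))$ for $g\notin L$. So it belongs to $\mathcal P_L\cap S'$ and is the largest element. In particular, *$p(S)$ commutes with every unitary of $M$ that normalizes $S$*.

**Step 4. The group $\mathcal U(D)$ is not large.**

For finite $F\subset X$, let $H_F\le H$ be the pointwise stabilizer of $F$. It maps onto $H/A=\Lambda$, so it is nonamenable. By Steps 1 and 3, the projection $p_F=p(v_{1\times H_F})$ is defined. It increases with $F$.

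The projection $p(v_{\Lambda\times1})$ is nonzero by Step 2, and it commutes with $v_{1\times H}$ by Step 3. Hence $p_F\ne0$. Moreover, $\theta(B_{X\times F})$ commutes with $v_{1\times H_F}$, and therefore with $p_F$. So $\sup_Fp_F$ is a nonzero element of $\mathcal P_L\cap D'$.

If $\mathcal U(D)$ were large, the nonzero projection $p(\mathcal U(D))$ would commute with $D$ and with all $v_g$. It would lie in $M'\cap\mathcal N=\mathbb C$, and so would equal $1$. But $1\notin\mathcal P_L$, because $L\neq G$.

**Step 5. Conjugacy.**

On $\mathcal C=D'\cap\mathcal N$, the actions $\rho$ and $\operatorname{Ad}v$ of $G$ commute. Both are ergodic: their fixed point algebras are $D'\cap M=\mathbb C$ and $M'\cap\mathcal N=\mathbb C$.

By Step 4 and the spectral theorem, $\mathcal C$ contains a nonzero projection $q$ with $T(q)$ bounded. For every nonzero projection $r\le q$ in $\mathcal C$, the operator $T(r)$ is a scalar dominating $r$, so $T(r)\ge1$. Hence an orthogonal family of such projections has at most $T(q)$ members. It follows that $\mathcal C$ has a minimal projection $p\le q$. Put $c=T(p)<\infty$.

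Let $z$ be the central support of $p$ in $\mathcal C$, so that $\mathcal Cz\cong\mathbb B(\mathcal K)$ for a Hilbert space $\mathcal K$. By ergodicity, the center of $\mathcal C$ is atomic and both actions are transitive on its atoms. Since the actions commute, all atoms have the same $\rho$-stabilizer $\Gamma$. Thus $\Gamma$ is normal in $G$.

We show that $\Gamma$ is finite. It acts ergodically on $\mathcal Cz$, because a $\Gamma$-fixed element $x$ gives the $G$-fixed element $\sum_{h\Gamma}\rho_h(x)$. So it acts through an irreducible projective representation $\mu$ on $\mathcal K$, and
$$\sum_{h\in\Gamma}\mu(h)p\mu(h)^*=c\,1_{\mathcal K}.\tag{2}$$
Let $\zeta$ be a unit vector in the range of $p$. By (2), the map $\zeta'\mapsto c^{-1/2}(\langle\zeta',\mu(h)\zeta\rangle)_h$ embeds $\mu$ in a twisted regular representation on $\ell^2(\Gamma)$. That representation generates a finite von Neumann algebra, so $\dim\mathcal K<\infty$. Taking traces in (2) gives $|\Gamma|=c\dim\mathcal K<\infty$.

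Therefore $\Gamma=1$, $\mathcal K=\mathbb C$ and $p=z$. Both $(\rho_h(p))_{h\in G}$ and $(\rho_h(e))_{h\in G}$ are now partitions of unity. As $\mathcal N$ is a type III factor, there is $V\in\mathcal N$ with $V^*V=e$ and $VV^*=p$. Then $u=\sum_h\rho_h(V)$ is a unitary in $\mathcal N^\rho=M$, and $ueu^*=p$. So $u^*Du$ commutes with $e$, which means $u^*Du\subset B$.

We may thus assume that $\theta(B)\subset B$. The same result for $\theta^{-1}$ gives a unitary $w$ with $w^*Bw\subset\theta(B)\subset B$. By (1), $w^*Bw=B$. Hence $\theta(B)=B$. ∎

## 4. Untwisting by averaging

**Proposition 6.** *Let $\gamma\in\operatorname{Aut}(B)$ and $w:G_0\to\mathcal U(B)$ satisfy*
$$\gamma\alpha_g\gamma^{-1}=\operatorname{Ad}w_g\circ\alpha_g,\qquad w_{gh}=w_g\alpha_g(w_h).$$
*Then $\gamma=\operatorname{Ad}u\circ\theta_0^{\otimes I}$ for some $u\in\mathcal U(B)$ and some $\omega$-preserving $\theta_0\in\operatorname{Aut}(P)$.*

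*Proof.* For $F\subset X$, write $B^F=B_{X\times F}$. For finite $F$, put $A_F=1\times\operatorname{Alt}(X\setminus F)\le G_0$. By Lemma 3(a), the fixed point algebra of $A_F$ is $B^F$. These algebras generate $B$. So for each $x\in B$ we have $\alpha_h(x)\to x$ strongly as $F\uparrow X$, uniformly in $h\in A_F$.

**Step 1. We may assume that $w=1$ on some $A_F$.**

The action $\alpha'_g=\gamma\alpha_g\gamma^{-1}$ preserves $\psi=\varphi\circ\gamma^{-1}$. Write $\|x\|_\psi=\psi(x^*x)^{1/2}$. Elements $s\in\Lambda\times1$ and $h\in A_F$ commute, so $w_s\alpha_s(w_h)=w_h\alpha_h(w_s)$. For fixed $s$, this gives
$$\|\alpha'_s(w_h)-w_h\|_\psi=\|\alpha_h(w_s)w_s^*-1\|_\psi\longrightarrow0$$
as $F\uparrow X$, uniformly in $h\in A_F$.

By Lemma 3(a), the only $\alpha'(\Lambda\times1)$-invariant vectors in $L^2(B,\psi)$ are the scalars. So (F3) gives $\sup_{h\in A_F}\|w_h-\psi(w_h)1\|_\psi\to0$. On bounded sets, $\|\cdot\|_\psi$ defines the strong topology. We can therefore fix a finite nonempty $F$ with
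$$\operatorname{dist}(w_h\xi,\mathbb T\xi)\le1/5\qquad(h\in A_F).$$

Consider the unitary representation $h\cdot x\xi=w_h\alpha_h(x)\xi$ of $A_F$ on $L^2(B,\varphi)$. Every element of $A_F$ is a commutator, and scalars cancel in a commutator. Hence $\|h\cdot\xi-\xi\|\le4/5$ for all $h\in A_F$. The vector of minimal norm in the closed convex hull of $\{w_h\xi:h\in A_F\}$ is thus nonzero and invariant. It has the form $b\xi$ with $b\in B$, and $w_h\alpha_h(b)=b$.

The polar part $v$ of $b$ also satisfies $w_h\alpha_h(v)=v$. Thus $v^*v$ is fixed by $\alpha(A_F)$ and $vv^*$ is fixed by $\alpha'(A_F)$. These projections lie in the type III factors $B^F$ and $\gamma(B^F)$, respectively. Choose isometries $r_1\in B^F$ and $r_2\in\gamma(B^F)$ with $r_1r_1^*=v^*v$ and $r_2r_2^*=vv^*$. Then $u=r_2^*vr_1$ is unitary, and $w_h\alpha_h(u)=u$ for $h\in A_F$.

Replace $\gamma$ by $\operatorname{Ad}u^*\circ\gamma$ and $w_g$ by $u^*w_g\alpha_g(u)$. Now $w=1$ on $A_F$.

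**Step 2. The form of $\gamma$.**

Since $\gamma$ commutes with $\alpha(A_F)$, it preserves $B^F$ and its relative commutant $B^{X\setminus F}$. For $g\in H\times1$ and $h\in A_F$, we have $w_g=w_{gh}=w_{hg}=\alpha_h(w_g)$. So $w_g\in B^F$.

It follows that on $B^{X\setminus F}$, the automorphism $\gamma$ commutes with $H\times\operatorname{Alt}(X\setminus F)$. This group is transitive on $X\times(X\setminus F)$, and the stabilizer of one of these sites has infinite orbits on the others. By Lemma 3(a), the restriction of $\gamma$ preserves the product state and every site algebra. By transitivity, it acts at all these sites by the same $\omega$-preserving automorphism $\theta_0$.

Thus $\gamma'=\gamma\circ(\theta_0^{\otimes I})^{-1}$ has the form $\gamma_1\otimes\mathrm{id}$ on $B^F\bar\otimes B^{X\setminus F}$. Choose $h\in1\times A$ moving $X\times F$ off itself. Since $\theta_0^{\otimes I}$ commutes with $\alpha_h$,
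$$\gamma'\alpha_h\gamma'^{-1}\alpha_h^{-1}=\operatorname{Ad}w_h .$$
The left side restricts to $\gamma_1$ on $B^F$. So every normal slice $d=(\mathrm{id}\otimes\chi)(w_h)\in B^F$ satisfies $\gamma_1(x)d=dx$ for all $x\in B^F$. Some slice is nonzero, and it is a multiple of a unitary because $B^F$ is a factor. Hence $\gamma_1$ is inner, and so is $\gamma'$. ∎

## 5. Proof of the theorem

**Surjectivity of $\delta_M$.** Let $\theta\in\operatorname{Aut}(M)$. We modify it by inner automorphisms.

By Proposition 5, we may assume that $\theta(B)=B$. By (1), there are $\kappa\in\operatorname{Aut}(G)$ and $w_g\in\mathcal U(B)$ with
$$\theta(u_{\kappa^{-1}(g)})=w_gu_g\qquad(g\in G).$$
By Lemma 1, we may assume that $\kappa$ preserves $G_0$ and acts on it as conjugation by some $\pi\in\tilde G_0$. Then $\gamma=\theta|_B\circ\alpha_\pi^{-1}$ and $w|_{G_0}$ satisfy the hypotheses of Proposition 6. So we may assume that
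$$\theta|_B=\Theta\circ\alpha_\pi,\qquad\Theta=\theta_0^{\otimes I}.$$

For $g\in G$, the automorphism $\theta\alpha_g\theta^{-1}\alpha_{\kappa(g)}^{-1}$ of $B$ is inner. It permutes the site algebras by $\pi g\pi^{-1}\kappa(g)^{-1}\in\tilde G$. By Lemma 3(b), $\kappa(g)=\pi g\pi^{-1}$ for all $g\in G$.

Take $1\ne g\in K_1$. Since $\pi g\pi^{-1}\in G$, uniqueness of reduced words gives $\pi\in G_0$. After composing with $\operatorname{Ad}u_\pi^*$, we have $\theta|_B=\Theta$ and $\kappa=\mathrm{id}$.

Let $k\in K_1$ be a 5-cycle. Then $\Theta\alpha_k\Theta^{-1}\alpha_k^{-1}=\operatorname{Ad}w_k$. The automorphism $\beta$ is trivial at the site $k^{-1}i_m$, so $\alpha_k$ maps that site to $i_m$ by $\operatorname{Ad}y_m$. Therefore $\operatorname{Ad}w_k$ acts at the site $i_m$ as
$$\theta_0\circ\operatorname{Ad}y_m\circ\theta_0^{-1}\circ\operatorname{Ad}y_m=\operatorname{Ad}(\theta_0(y_m)y_m).$$
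Lemmas 3(c) and 4 give $\theta_0=\sigma_t^\omega$ for some $t$.

Thus $\theta'=\sigma^\varphi_{-t}\circ\theta$ is the identity on $B$. The elements $u_g^*\theta'(u_g)$ lie in $B'\cap M=\mathbb C$ and define a character of $G$. Since $G$ is perfect, $\theta'=\mathrm{id}$ and $\theta=\sigma_t^\varphi$.

**Injectivity of $\delta_M$.** Suppose that $\sigma_t^\varphi=\operatorname{Ad}w$. By (1), $w=bu_g$ with $b\in\mathcal U(B)$. As $\sigma_t^\varphi$ preserves every $B_i$, Lemma 3(b) gives $g=1$. As $\sigma_t^\varphi$ fixes $u_h$ for all $h\in G_0$, the unitary $b$ is $G_0$-invariant. By Lemma 3(a), it is scalar. Hence $e^{it2^{-n}}=1$ for all $n$, and $t=0$.

**Fullness, topology and type.** We have shown that
$$(\mathcal U(M)/\mathbb T)\rtimes_{\sigma^\varphi}\mathbb R\longrightarrow\operatorname{Aut}(M),\qquad(u,t)\longmapsto\operatorname{Ad}u\circ\sigma_t^\varphi,$$
is bijective. It is a continuous homomorphism of Polish groups, so it is a homeomorphism by the open mapping theorem. Hence $\operatorname{Inn}(M)$ is closed, and $\delta_M$ is an isomorphism and a homeomorphism. Finally, $M$ is full and $\delta_M$ is injective, so $M$ is of type III₁ by (F2). ∎

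**Remark.** Like the factor in [Ch], $M$ is the von Neumann algebra of an explicit nonsingular equivalence relation. We have $B=L(\mathcal S)$, where $\mathcal S$ is the tail relation on $\{0,1\}^{I\times\mathbb N^2}$ with the product measure given by $\varphi$. The $y_m$ are permutation matrices, so every $\alpha_g$ is induced by an automorphism of $\mathcal S$. For $g\ne1$, the $\mathcal S$-invariant set $\{x:(gx,x)\in\mathcal S\}$ is null, since otherwise it would be conull and $\alpha_g$ would be inner. Hence $M=L(\mathcal R)$, where $\mathcal R$ is generated by $\mathcal S$ and $G$.
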